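\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Multi-solitons by one energy estimate]{Multi-solitons and multi kink-solitons of derivative nonlinear Schr\"odinger equations by one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Phan's theorems on the existence of multi-solitons and multi kink-solitons for derivative nonlinear Schr\"odinger equations. Both follow from one $H^2$ energy estimate for the original unknown. No gauge transform, Strichartz estimate, conservation law or Cauchy theory is needed. The constant in the hypothesis becomes explicit, and the convergence holds in a stronger norm and at a faster rate.
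\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{general}
iu_t+u_{xx}+i\alpha|u|^2u_x+i\mu u^2\overline{u_x}+b|u|^4u=0,\qquad (t,x)\in\R\times\R,
\end{equation}
for a complex valued unknown $u$, with $b\in\R$ and $(\alpha,\mu)$ equal to $(1,0)$ or $(0,1)$.

There are two classical ways to handle the derivative in such a nonlinearity. Tsutsumi and Fukuda \cite{TsFu80} obtained solutions in $H^s(\R)$, $s>\frac32$, by regularization and energy estimates (see also \cite{HaOz16}). Hayashi and Ozawa \cite{HaOz92,Oz96} reached $H^1(\R)$ by gauge transforms, which lead to a system with no derivative in the nonlinearity. For the solitons and their stability, we refer to \cite{CoOh06,Oh14,Ha21}. When $\mu=b=0$ the equation is integrable. In that case Le Coz and Wu \cite{CoWu18} proved the stability of certain sums of solitons, and Jenkins, Liu, Perry and Sulem \cite{JeLiPeSu18} proved soliton resolution for generic data.

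For Schr\"odinger equations without derivative nonlinearity, Merle \cite{Me90} and Martel and Merle \cite{MaMe06} built multi-solitons by solving backward from a sequence of large times and passing to the limit. C\^ote and Le Coz \cite{CoCo11} treated excited states with large relative speeds, C\^ote and Friederich \cite{CoFr21} obtained estimates in higher Sobolev norms, and Le Coz, Li and Tsai \cite{CoLiTs15} gave a fixed point construction based on Strichartz estimates.

Phan \cite{Ph22} extended the last construction to \eqref{general}, and then to other powers in \cite{Ph21}. He transforms the equation into a system for two unknowns and solves the system in Strichartz spaces. A further Gr\"onwall argument shows that the two unknowns satisfy the differential constraint which is needed to return to \eqref{general}. Our purpose is to prove the two theorems of \cite{Ph22} directly on the equation.

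\subsection{Multi-solitons}

For $(\alpha,\mu)=(1,0)$, equation \eqref{general} reads
\begin{equation}\label{dnls1}
iu_t+u_{xx}+i|u|^2u_x+b|u|^4u=0.
\end{equation}
Put $\gamma=1+\frac{16}{3}b$. For $1\leq j\leq K$, take $\theta_j\in\R$, $\omega_j>0$ and $c_j\in\R$ with
\begin{equation}\label{range1}
\begin{cases}
-2\sqrt{\omega_j}<c_j<2\sqrt{\omega_j}&\text{if }\gamma>0,\\
-2\sqrt{\omega_j}<c_j<-2\sqrt{\frac{-\gamma}{1-\gamma}}\sqrt{\omega_j}&\text{if }\gamma\leq0,
\end{cases}
\end{equation}
and let $h_j=\sqrt{4\omega_j-c_j^2}$. The corresponding soliton of \eqref{dnls1} is the explicit solution (see \cite{Ha21,Ph22})
\begin{equation}\label{wave}
R_j(t,x)=e^{i\theta_j+i\omega_jt}\phi_j(x-c_jt),
\end{equation}
where $\phi_j(x)=\Phi_j(x)\exp\big(\frac i2c_jx-\frac i4\int_{-\infty}^x\Phi_j^2\,dy\big)$ and $\Phi_j>0$ is given by
\begin{equation}\label{Phi1}
\Phi_j^2(x)=\frac{2h_j^2}{\sqrt{c_j^2+\gamma h_j^2}\,\cosh(h_jx)-c_j}.
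\end{equation}
By \eqref{range1}, the square root in \eqref{Phi1} is real and larger than $\max(c_j,0)$. We measure the size of a profile $U(t,x)$ by
\[
M(U)=\sup_{t\geq0,\ x\in\R}\big(|U||U_x|+|b||U|^4\big).
\]
A single soliton is already a solution, so we assume $K\geq2$. The main result is as follows.

\begin{theorem}\label{thm1}
Assume \eqref{range1} and that $c_1,\dots,c_K$ are distinct. Let $R=\sum_{j=1}^KR_j$. If
\begin{equation}\label{hyp1}
20\,M(R)\leq v_*:=\min_{j\neq k}h_j|c_j-c_k|,
\end{equation}
then there are $T_0,C>0$, depending only on $b$ and the $(\omega_j,c_j)$, and a solution $u\in C([T_0,\infty),H^1(\R))$ of \eqref{dnls1} such that
\[
\norm{u(t)-R(t)}_{H^2}\leq Ce^{-v_*t/3},\qquad\forall t\geq T_0.
\]
\end{theorem}

\begin{remark}\label{rem1}
Theorem 1.1 of \cite{Ph22} gives $\norm{u(t)-R(t)}_{H^1}\leq Ce^{-v_*t/16}$ under the assumption
\begin{equation}\label{hypPhan}
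C_*\Big((1+\norm{R_x}_{L^\infty_tL^\infty_x})(1+\norm{R}_{L^\infty_tL^\infty_x})+\norm{R}^4_{L^\infty_tL^\infty_x}\Big)\leq v_*,
\end{equation}
where $C_*$ is an unspecified constant, which depends on $b$ in the proof given there. With $C_*=20\max(1,|b|)$, condition \eqref{hypPhan} implies \eqref{hyp1}. Hence Theorem \ref{thm1} contains that result.
\end{remark}

\subsection{Multi kink-solitons}

For $(\alpha,\mu)=(0,1)$, equation \eqref{general} reads
\begin{equation}\label{dnls2}
iu_t+u_{xx}+iu^2\overline{u_x}+b|u|^4u=0.
\end{equation}
Assume that $\beta:=\frac53-\frac{16}{3}b>0$, and keep the notation $h_j=\sqrt{4\omega_j-c_j^2}$. A function of the form \eqref{wave}, now with $\phi_j(x)=\Phi_j(x)\exp\big(\frac i2c_jx+\frac i4\int_x^\infty\Phi_j^2\,dy\big)$ and $\Phi_j>0$, solves \eqref{dnls2} when
\begin{equation}\label{ode2}
-\Phi_j''+\frac{h_j^2}{4}\Phi_j-\frac{c_j}{2}\Phi_j^3+\frac{3\beta}{16}\Phi_j^5=0.
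\end{equation}
For solutions vanishing at $+\infty$, the function $\rho=\Phi_j^2$ satisfies $(\rho')^2=\rho^2(h_j^2-c_j\rho+\frac\beta4\rho^2)$, which integrates explicitly. For $1\leq j\leq K$ we take the solitons
\begin{equation}\label{Phi2}
\Phi_j^2(x)=\frac{2h_j^2}{\sqrt{c_j^2-\beta h_j^2}\,\cosh(h_jx)+c_j},\qquad 2\sqrt{\tfrac{\beta}{1+\beta}}\sqrt{\omega_j}<c_j<2\sqrt{\omega_j}.
\end{equation}
For $j=0$ we take the half-kink, whose amplitude has a nonzero limit at $-\infty$. It occurs when the above quadratic polynomial in $\rho$ has a positive double root:
\begin{equation}\label{Phi0}
\Phi_0^2(x)=\frac{2c_0/\beta}{1+e^{h_0(x-x_0)}},\qquad c_0>0,\quad h_0=\frac{c_0}{\sqrt\beta},\quad x_0\in\R.
\end{equation}

\begin{theorem}\label{thm2}
Let $b<\frac5{16}$, $K\geq1$, and let $V=\sum_{j=0}^KR_j$ be built from \eqref{Phi2} and \eqref{Phi0}, with $c_1,\dots,c_K$ distinct and larger than $c_0$. If
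\begin{equation}\label{hyp2}
20\,M(V)\leq v_*:=\min_{\substack{0\leq j,k\leq K\\ j\neq k}}h_j|c_j-c_k|,
\end{equation}
then there are $T_0,C>0$, depending only on $b$, $x_0$ and the $(\omega_j,c_j)$, and a solution $u$ of \eqref{dnls2} such that $u-V\in C([T_0,\infty),H^1(\R))$ and
\[
\norm{u(t)-V(t)}_{H^2}\leq Ce^{-v_*t/3},\qquad\forall t\geq T_0.
\]
\end{theorem}

\begin{remark}
The second theorem of \cite{Ph22} assumes in addition that $h_0>\sqrt2$, and it is stated with $\min(v_*,\min_{j\geq1}|c_j-c_0|)$ in place of $v_*$. (We read the infimum over $j\neq k$ there as including the kink, which the proof there requires.) This number is at most $v_*$, so that theorem follows from Theorem \ref{thm2} as in Remark \ref{rem1}.
\end{remark}

Let us describe the argument. The coefficient of $u_x$ in $u_t$ is a symmetric linear map of $\C=\R^2$, so one integration by parts removes the loss of derivative. The difference $w=u-R$ can therefore grow backward in time at most at a fixed exponential rate, as long as it is small in $H^2$. It is enough that the interaction between the solitons decays faster. In the usual $H^2$ norm, the bound on the growth rate would involve $R_{xx}$ and $R_{xxx}$, which do not appear in the hypothesis. However, these functions multiply only lower derivatives of $w$. We therefore put a small weight on $w_{xx}$ in the norm, and the rate becomes as close as we wish to $5M(R)$.

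The ingredients are known. The backward construction is that of \cite{Me90,MaMe06}. The idea that large relative speeds overcome a crude Gr\"onwall bound is taken from the $L^2$ estimate of C\^ote and Le Coz \cite{CoCo11}, the closest precedent for our argument. They go on to control the $H^1$ norm by localized conservation laws and coercivity, which we do not need. Energy estimates without gauge transform go back to \cite{TsFu80}, and the frequency truncation below is the usual Friedrichs scheme for symmetric systems (see \cite[Chapter 4]{BaChDa11}). Weighting the derivatives in an energy is also a standard device. Our contribution is the observation that these tools alone yield the theorems of \cite{Ph22}, under a hypothesis no stronger than \eqref{hypPhan}.

Sections \ref{sec2} and \ref{sec3} contain the proofs of Theorems \ref{thm1} and \ref{thm2}. They rely on two lemmas, one on the profiles and one on the nonlinearity, which are proved for both equations at once in Section \ref{sec4}.

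\begin{notation}
(1) We identify $\C$ with $\R^2$ and write $(f,g)=\Re\int_\R f\overline g\,dx$ and $\norm{f}=\norm{f}_{L^2}$. For an $\R$-linear map of $\C$, $|\cdot|$ is the operator norm.

(2) For $0<\eps\leq1$, we equip $H^2(\R)$ with the scalar product
\[
(f,g)_\eps=(f,g)+\eps^4(f_{xx},g_{xx})
\]
and its norm $\norm{\cdot}_\eps$. Since $\norm{f_x}^2\leq\norm{f}\norm{f_{xx}}$, we have
\begin{equation}\label{norms}
\norm{f}_{H^1}\leq2\eps^{-1}\norm{f}_\eps,\qquad \norm{f}_\eps\leq\norm{f}_{H^2}\leq2\eps^{-2}\norm{f}_\eps.
\end{equation}

(3) We write \eqref{general} as $u_t=iu_{xx}+N(u)$, where
\[
N(u)=A(u)u_x+ib|u|^4u,\qquad A(u)z=-\alpha|u|^2z-\mu u^2\overline z.
\]

(4) The constants $C,C_0,C_1$ depend only on $b$, the $(\omega_j,c_j)$ and, when there is a kink, $x_0$.
\end{notation}

\section{Proof of Theorem \ref{thm1}}\label{sec2}

Set $\lambda=v_*/3$. The proof has three steps.

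\medskip
\textbf{Step 1. Preliminary analysis}

Each $R_j$ is an exact solution. Hence $u=R+w$ solves \eqref{dnls1} if and only if
\begin{equation}\label{eqw}
w_t=iw_{xx}+G(t,w)+E(t),
\end{equation}
where
\[
G(t,w)=N(R(t)+w)-N(R(t)),\qquad E=N(R)-\sum_jN(R_j).
\]
By Lemma \ref{lemprofile}, $R$ and all its derivatives are bounded, $E\in C([0,\infty),H^2)$, and
\begin{equation}\label{estE}
\norm{E(t)}_{H^2}\leq C_0e^{-2v_*t/5}.
\end{equation}
By Lemma \ref{lemenergy} and \eqref{hyp1}, for $0<\eps\leq 1$ and $w\in H^3$ with $\norm{w}_{H^2}\leq1$,
\begin{equation}\label{estG}
|(G(t,w),w)_\eps|\leq\Big(\frac{v_*}4+C_1\eps\Big)\norm{w}_\eps^2+C_1\norm{w}_{H^2}^3.
\end{equation}
As $v_*/4<\lambda$, we can fix $\eps$ small, and then $T_0>0$ large, so that
\begin{equation}\label{choice}
2\eps^{-2}e^{-\lambda T_0}\leq1,\qquad
\frac{v_*}4+C_1\eps+8C_1\eps^{-6}e^{-\lambda T_0}+C_0e^{-v_*T_0/15}<\lambda.
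\end{equation}

\medskip
\textbf{Step 2. Approximate solutions of \eqref{eqw}}

For an integer $n>T_0$, let $P_n$ be the Fourier projection onto the frequencies $|\xi|\leq n$. In the space $P_nL^2$, consider the problem
\begin{equation}\label{eqwn}
\partial_tw_n=i\partial_x^2w_n+P_n\big(G(t,w_n)+E(t)\big),\qquad w_n(n)=0.
\end{equation}
All the $H^s$ norms are equivalent on $P_nL^2$, and $G$ is a polynomial in $w,w_x$ and their conjugates, with no constant term and with coefficients that are bounded together with their derivatives. Thus \eqref{eqwn} is an ordinary differential equation whose right-hand side is continuous in $t$ and Lipschitz in $w_n$ on bounded sets. Its $C^1$ solution extends backward from $t=n$ for as long as it stays bounded. We claim that it exists on $[T_0,n]$ and that
\begin{equation}\label{bound}
\norm{w_n(t)}_\eps<e^{-\lambda t},\qquad\forall t\in[T_0,n].
\end{equation}

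Let $y=\norm{w_n}_\eps^2$. The projection $P_n$ is symmetric and $i\partial_x^2$ is antisymmetric for $(\cdot,\cdot)_\eps$, so
\[
\tfrac12y'=(G(t,w_n),w_n)_\eps+(E,w_n)_\eps.
\]
If the claim fails, there is a largest $\tau\in[T_0,n)$ with $y(\tau)=e^{-2\lambda\tau}$. Since $y(t)<e^{-2\lambda t}$ on $(\tau,n]$, we have $y'(\tau)\leq-2\lambda e^{-2\lambda\tau}$. Moreover, $\norm{w_n(\tau)}_{H^2}\leq2\eps^{-2}e^{-\lambda\tau}\leq1$ by \eqref{norms} and \eqref{choice}. Then \eqref{estE} and \eqref{estG} give
\[
\lambda\leq-\tfrac12e^{2\lambda\tau}y'(\tau)\leq\frac{v_*}4+C_1\eps+8C_1\eps^{-6}e^{-\lambda\tau}+C_0e^{-v_*\tau/15}.
\]
This contradicts \eqref{choice}, and \eqref{bound} is proved.

\medskip
\textbf{Step 3. Existence of multi-solitons}

Extend $w_n$ by zero for $t>n$. By \eqref{bound} and \eqref{eqwn}, $w_n$ is bounded in $H^2$ and $\partial_tw_n$ is bounded in $L^2$, uniformly in $n$ and $t\geq T_0$. Interpolation gives
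\begin{equation}\label{holder}
\norm{w_n(t)-w_n(s)}_{H^1}\leq C|t-s|^{1/2}.
\end{equation}
By the theorems of Rellich and Arzel\`a--Ascoli, a diagonal subsequence converges to some $w$ in $C([T_0,T],H^1(-L,L))$ for all $T$ and $L$. For each $t$, we then have $w_n(t)\rightharpoonup w(t)$ weakly in $H^2(\R)$. Hence \eqref{holder} and \eqref{bound} yield
\[
w\in C([T_0,\infty),H^1(\R)),\qquad\norm{w(t)}_{H^2}\leq2\eps^{-2}e^{-\lambda t}.
\]
For each $s$, the sequence $G(s,w_n(s))$ is bounded in $L^2$ and tends to $G(s,w(s))$ in $L^2_{\mathrm{loc}}$, hence weakly in $L^2$. For $\zeta\in L^2$ we have $P_n\zeta\to\zeta$ strongly. By dominated convergence, we may therefore pass to the limit in the identity
\[
(w_n(t)-w_n(T_0),\zeta)=\int_{T_0}^t\Big[(i\partial_x^2w_n,\zeta)+(G(s,w_n)+E,P_n\zeta)\Big]\,ds,\qquad n\geq t.
\]
Thus $w_t\in L^\infty((T_0,\infty),L^2)$ and $w$ solves \eqref{eqw}. The function $u=R+w$ has the required properties. \qed

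\section{Proof of Theorem \ref{thm2}}\label{sec3}

Take $(\alpha,\mu)=(0,1)$ and replace $R$ by $V$ in the definitions of $G$ and $E$. Section \ref{sec2} did not use that the profile belongs to $L^2$. It used only the boundedness of the profile and of its derivatives, the continuity of $E$, and the estimates \eqref{estE} and \eqref{estG}. For $V$, these facts follow from Lemmas \ref{lemprofile} and \ref{lemenergy} and from \eqref{hyp2}. The three steps therefore apply unchanged, and $u=V+w$ is the required solution of \eqref{dnls2}. \qed

\section{Two technical lemmas}\label{sec4}

In this section, either $(\alpha,\mu)=(1,0)$ and $U=R$, or $(\alpha,\mu)=(0,1)$ and $U=V$. The number $v_*$ is defined in \eqref{hyp1} or \eqref{hyp2} accordingly.

\subsection{Properties of the profiles}

\begin{lemma}\label{lemprofile}
The function $U$ and all its derivatives are bounded. Moreover, $E=N(U)-\sum_jN(R_j)$ belongs to $C([0,\infty),H^2)$ and satisfies \eqref{estE} for $t\geq0$.
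\end{lemma}

\begin{proof}
We have $\phi_j'=g_j\phi_j$ with $g_j=\Phi_j'/\Phi_j+\frac i2c_j-\frac i4\Phi_j^2$. In each of the cases \eqref{Phi1}, \eqref{Phi2} and \eqref{Phi0}, $g_j$ is a rational function of $s=e^{h_jx}$ which is bounded for $s>0$. This property is preserved by $\partial_x=h_js\partial_s$, so all the derivatives of $g_j$ are bounded. By induction, $|\phi_j^{(l)}|/\Phi_j$ is bounded for every $l$. As $\Phi_j$ is bounded, the first assertion follows.

When $N(U)$ is expanded, the monomials which involve a single index $j$ add up to $\sum_jN(R_j)$. Every monomial of $E$ thus involves two different indices, and
\[
|E|+|E_x|+|E_{xx}|\leq C\sum_{c_j<c_k}\Phi_j(x-c_jt)\,\Phi_k(x-c_kt).
\]
Fix a pair with $c_j<c_k$, and let
\[
\sigma=\frac{2v_*}{5(c_k-c_j)}\leq\frac25\min(h_j,h_k).
\]
The function $\Phi_j$ is bounded and is $O(e^{-h_jx/2})$ at $+\infty$, so $\Phi_j(x)\leq Ce^{-\sigma x}$ on $\R$. The faster wave $R_k$ is never the kink, so $\Phi_k(x)\leq Ce^{-h_k|x|/2}$ on $\R$. With $z=x-c_kt$, we obtain
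\[
\Phi_j(x-c_jt)\,\Phi_k(x-c_kt)\leq Ce^{-\sigma(c_k-c_j)t}e^{-\sigma z-h_k|z|/2}\leq Ce^{-2v_*t/5}e^{-h_k|z|/10}.
\]
Taking $L^2$ norms gives \eqref{estE}. The continuity in $t$ follows from the same bound by dominated convergence.
\end{proof}

\subsection{The energy estimate}

\begin{lemma}\label{lemenergy}
There is $C_1>0$ such that, for all $t\geq0$, $0<\eps\leq1$ and $w\in H^3(\R)$ with $\norm{w}_{H^2}\leq1$, the function $G=N(U(t)+w)-N(U(t))$ satisfies
\[
|(G,w)_\eps|\leq\big(5M(U)+C_1\eps\big)\norm{w}_\eps^2+C_1\norm{w}_{H^2}^3.
\]
\end{lemma}

\begin{proof}
Let $r=\norm{w}_{H^2}$, so that $|w|+|w_x|\leq Cr$. Put $a=A(U+w)$. Then
\[
G=aw_x+Bw+Q,
\]
where
\[
Bw=-\alpha U_x(\overline Uw+U\overline w)-2\mu U\overline{U_x}w+ib\big(3|U|^4w+2|U|^2U^2\overline w\big)
\]
and $Q$ is a sum of monomials of degree at least two in $(w,\overline w)$, with no derivative of $w$. The coefficients of $B$ and $Q$ are bounded in $W^{2,\infty}$, uniformly in $t$. Since $H^2$ is an algebra, $\norm{Q}_{H^2}\leq Cr^2$. We also have the pointwise bounds
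\[
|B|\leq2|U||U_x|+5|b||U|^4,\quad |a_x|\leq2|U+w||U_x+w_x|,\quad|a_{xx}|\leq C(1+|w_{xx}|).
\]
They imply
\begin{equation}\label{coeff}
|B|+\tfrac32|a_x|\leq5M(U)+Cr,\qquad\norm{a_{xx}w_x}\leq C\norm{w_x}+Cr^2.
\end{equation}

The map $A(u)$ is symmetric, because
\[
\Re\big((A(u)z_1)\overline{z_2}\big)=-\alpha|u|^2\Re(z_1\overline{z_2})-\mu\Re(u^2\overline{z_1}\,\overline{z_2}).
\]
Hence $(af_x,f)=-\frac12(a_xf,f)$ for $f\in H^1$. Using this with $f=w$ and $f=w_{xx}$, we find
\begin{align*}
(G,w)&=\big((B-\tfrac12a_x)w,w\big)+(Q,w),\\
(G_{xx},w_{xx})&=\big((B+\tfrac32a_x)w_{xx},w_{xx}\big)+\big((a_{xx}+2B_x)w_x+B_{xx}w+Q_{xx},w_{xx}\big).
\end{align*}
By \eqref{coeff}, it follows that
\begin{align*}
|(G,w)|&\leq5M(U)\norm{w}^2+Cr^3,\\
|(G_{xx},w_{xx})|&\leq5M(U)\norm{w_{xx}}^2+C\norm{w}_{H^1}\norm{w_{xx}}+Cr^3.
\end{align*}
Add $\eps^4$ times the second inequality to the first. By \eqref{norms} and $\eps^2\norm{w_{xx}}\leq\norm{w}_\eps$, we have $\eps^4\norm{w}_{H^1}\norm{w_{xx}}\leq2\eps\norm{w}_\eps^2$, and the lemma follows.
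\end{proof}

\end{document}
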